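\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title[Ball averages and gradient estimates]{Ball averages and gradient estimates for harmonic functions of unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kulczycki--Ryznar gradient estimate for nonnegative harmonic functions of isotropic unimodal L\'evy processes, in full generality and with an explicit constant. Such a process is the projection of an isotropic process with two more coordinates. We stop the larger process when it leaves a ball. By Archimedes' theorem on projections of spheres, a harmonic function then equals its expected average over a ball of random radius, and this formula can be differentiated directly. No estimates of transition densities, Green functions or exit times are needed.
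\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the following theorem of T.~Kulczycki and M.~Ryznar \cite[Theorem 1.1]{KR}.

\begin{theorem}\label{main}
Suppose that $X$ satisfies assumptions (A) below, and that $f:\R^d\to[0,\infty)$ is harmonic for $X$ in an open set $D\subset\R^d$, $d\ge1$. Then $f$ is differentiable at every point of $D$, and
\begin{equation}\label{maineq}
|\nabla f(x)|\le 5(4a_1+d\,a_2)\,\frac{f(x)}{\delta_D(x)\wedge1},\qquad x\in D,
\end{equation}
where $\delta_D(x)=\dist(x,\partial D)$.
\end{theorem}

The hypotheses are exactly those of \cite{KR}. Throughout, a radial function and its profile are denoted by the same letter.

\medskip
\noindent\textbf{Assumptions (A).}

(H0) $X$ is an isotropic pure-jump L\'evy process in $\R^d$ whose L\'evy measure has infinite mass and a radial density $\nu$.

(H1) The profile $\nu$ is absolutely continuous, both $\nu(s)$ and $-\nu'(s)/s$ are nonincreasing, and for some constant $a_1$,
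\[
\nu(s)\le a_1\nu(2s)\quad(0<s\le1),\qquad \nu(s)\le a_1\nu(s+1)\quad(s\ge1).
\]

(H2) (Scale invariant Harnack inequality.) There is a constant $a_2$ such that $\sup_{B(x,s/2)}f\le a_2\inf_{B(x,s/2)}f$ whenever $x\in\R^d$, $0<s\le1$, and $f$ is nonnegative on $\R^d$ and harmonic in $B(x,s)$.

\medskip
For the Laplacian, the textbook proof of \eqref{maineq} differentiates the ball average
\[
M_\rho f(x)=\frac1{|B_\rho|}\int_{B(x,\rho)}f(z)\,dz,\qquad B_\rho=B(0,\rho),
\]
see \cite[Section 2.7]{GT}. The next result lets us do the same for $X$.

\begin{theorem}\label{mean}
Suppose that $X$ satisfies (H0) and that $\nu$ is nonincreasing. Then $X$ is the projection of an isotropic L\'evy process $Y$ in $\R^{d+2}$. Let $r>0$, start $Y$ at the origin, and let $R\ge r$ be the value of $|Y|$ when $Y$ first leaves the ball of radius $r$ centred at the origin. If $f:\R^d\to[0,\infty)$ is harmonic for $X$ in $D$ and $\overline{B(x,r)}\subset D$, then
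\begin{equation}\label{meaneq}
f(x)=E\big[M_Rf(x)\big].
\end{equation}
\end{theorem}

To deduce Theorem \ref{main} we split the expectation in two. On $\{R\le2r\}$ the classical computation applies. The event $\{R>2r\}$ requires a long jump, so its contribution inherits the regularity of $\nu$.

For isotropic stable processes, the gradient estimate was obtained by K.~Bogdan, T.~Kulczycki and A.~Nowak \cite{BKN} from the explicit Poisson kernel of a ball. The only earlier proof known to us under assumptions (A) is that of \cite{KR}. It constructs a ``difference process'' in a half-space and estimates its Green function, using bounds for potential kernels and exit times. A further argument then shows that the derivatives exist. T.~Grzywny, T.~Jakubowski and G.~\.Zurek \cite{GJZ} later avoided the difference process by means of heat kernel bounds. They allow less regular L\'evy densities, but require the operator to have order greater than one.

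Several of our ingredients come from earlier work. The process in $\R^{d+2}$ was introduced in \cite[Theorem 1.5]{KR}, where it serves to differentiate transition densities. F.~K\"uhn and R.~Schilling \cite{KS} study it further and relate it to Matheron's dimension walk. Passing to a higher dimension was also used to prove Harnack inequalities for $d\le2$; see \cite{G} and the references there. Lemma \ref{arch} is classical (see \cite{Eaton} for projections of isotropic laws), and Lemma \ref{nulemma} is a form of \cite[Lemma 5.1]{KR}. We prove all of these facts in the form in which we use them.

The work closest to ours is that of T.~Grzywny and M.~Kwa\'snicki \cite{GK}; see also \cite[Section 4]{BGPR}. By a separate averaging argument, they find a mixture of Poisson kernels of concentric balls which is radially nonincreasing and constant near the origin. They use it to bound derivatives of bounded harmonic functions in terms of $\|f\|_\infty$ \cite[Theorem 1.7]{GK}. Slicing their kernel into level sets also gives a formula of the type \eqref{meaneq}. Thus neither the existence of such a formula nor the idea of differentiating a regularised kernel is due to us. What appears to be new is that a kernel of this shape arises at once as the projection of a single exit distribution, and that it gives the pointwise estimate \eqref{maineq} in a few lines.

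Section 2 fixes notation and recalls the standard facts we use. Theorem \ref{mean} is proved in Section 3. Section 4 contains two elementary estimates, and Section 5 the proof of Theorem \ref{main}. Section 6 gives examples and is not needed for the proof.

\section{Preliminaries}

We write $B(x,\rho)$ for an open ball in $\R^d$ and $|A|$ for the Lebesgue measure of $A$. \emph{Isotropic} means invariant in law under all orthogonal maps. Under (H0), the characteristic exponent of $X$ is
\[
\psi(\xi)=\int_{\R^d}(1-\cos(\xi\cdot z))\,\nu(z)\,dz .
\]
Let $E^x$ be the expectation for $X$ started at $x$, and let $\tau_B=\inf\{t>0:X_t\notin B\}$. A Borel function $f:\R^d\to[0,\infty)$ is \emph{harmonic} in $D$ if
\[
f(x)=E^xf(X_{\tau_B}),\qquad x\in B,
\]
for every bounded open set $B$ with $\overline B\subset D$.

From probability theory we need only the following standard facts. If $\mu\ne0$ is a symmetric measure on $\R^n\setminus\{0\}$ and $\int(1\wedge|y|^2)\,\mu(dy)<\infty$, then there is a L\'evy process $Y$ with $Y_0=0$ and characteristic exponent $\int(1-\cos(\eta\cdot y))\,\mu(dy)$. It has the strong Markov property \cite{Sato}. Its exit time $T$ from a ball centred at the origin has finite mean \cite{Pruitt}. Finally, for every Borel set $A$ at a positive distance from that ball, the Ikeda--Watanabe formula \cite{IW} states that
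\begin{equation}\label{IW}
P(Y_T\in A)=E\int_0^T\mu(A-Y_t)\,dt .
\end{equation}

\section{The mean value formula}

Let $\Pi:\R^{d+2}\to\R^d$ be the projection onto the first $d$ coordinates. Let $\sigma_\rho$ be the uniform probability measure on the sphere $\{y\in\R^{d+2}:|y|=\rho\}$. For $d=1$ the following lemma goes back to Archimedes.

\begin{lemma}\label{arch}
The image of $\sigma_\rho$ under $\Pi$ is the uniform distribution on $B_\rho$.
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. If $(Z,W)$ is a standard Gaussian vector in $\R^d\times\R^2$, then $(Z,W)/|(Z,W)|$ has law $\sigma_1$. Its projection $V$ is isotropic, and $|V|^2=|Z|^2/(|Z|^2+|W|^2)$ has the beta distribution with parameters $d/2$ and $1$. Hence $P(|V|\le s)=s^d$ for $0\le s\le1$, so $V$ is uniform on $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
We may take $\nu$ right-continuous. It vanishes at infinity, so $\nu(s)=\int_{(s,\infty)}(-d\nu(\rho))$. Define an isotropic measure on $\R^{d+2}\setminus\{0\}$ by
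\[
\mu=\int_{(0,\infty)}|B_\rho|\,\sigma_\rho\;(-d\nu(\rho)).
\]
By Lemma \ref{arch} and Tonelli's theorem, for every Borel set $A\subset\R^d$,
\begin{equation}\label{proj}
\mu(\Pi^{-1}A)=\int_{(0,\infty)}|A\cap B_\rho|\,(-d\nu(\rho))=\int_A\nu(z)\,dz .
\end{equation}
Since $1\wedge|y|^2\le\sum_i(1\wedge y_i^2)$, isotropy and \eqref{proj} give
\[
\int(1\wedge|y|^2)\,\mu(dy)\le(d+2)\int_{\R^d}(1\wedge z_1^2)\,\nu(z)\,dz<\infty .
\]
Let $Y$ be the L\'evy process associated with $\mu$ as in Section 2. It is isotropic, and by \eqref{proj} the L\'evy process $\Pi Y$ has exponent $\psi$. We may therefore realise $X$, started at $0$, as $X=\Pi Y$. Put
\[
T=\inf\{t>0:|Y_t|\ge r\},\qquad \tau=\inf\{t>0:|X_t|\ge r\},\qquad R=|Y_T| .
\]
Then $R\ge r$, and $T\le\tau<\infty$ almost surely because $|X_t|\le|Y_t|$.

Let $(\mathcal F_t)$ be the usual filtration of $Y$. On $\{T<\tau\}$ the point $x+X_T$ lies in $B(x,r)$. So the strong Markov property of $Y$ and the harmonicity of $f$ give, on this event,
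\[
E\big[f(x+X_\tau)\mid\mathcal F_T\big]=f(x+X_T).
\]
On $\{T=\tau\}$ the same identity is trivial. Consequently
\[
f(x)=Ef(x+X_\tau)=Ef(x+\Pi Y_T).
\]
The vector $Y_T$ is isotropic, since $Y$ is isotropic and $T$ depends only on $|Y|$. Hence, given $R$, it has law $\sigma_R$. By Lemma \ref{arch}, given $R$, the vector $\Pi Y_T$ is uniform on $B_R$. This proves \eqref{meaneq}.
\end{proof}

The last step also shows that $X_T$ has the bounded radial density
\begin{equation}\label{kdef}
k(z)=E\big[\,|B_R|^{-1};\ R>|z|\,\big],
\end{equation}
whose profile is right-continuous.

\section{Auxiliary estimates of the L\'evy density and the kernel}

In this section we assume (H0) and (H1), fix $r\in(0,1]$, and put $b=4a_1$.

\begin{lemma}\label{nulemma}
For all $s,t\ge r$ we have $\nu(s)\le e^{b|s-t|/r}\,\nu(t)$.
\end{lemma}

\begin{proof}
By (H0), $\nu$ is positive near $0$, so by (H1) it is positive everywhere. Let $s\ge r$ and $h=(s/2)\wedge1$. Then $h\ge r/2$, and (H1) gives $\nu(s-h)\le a_1\nu(s)$. For $t\in(s-h,s)$, the monotonicity of $-\nu'(t)/t$ gives $-\nu'(t)\ge(t/s)|\nu'(s)|\ge|\nu'(s)|/2$. Therefore
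\[
\frac r4\,|\nu'(s)|\le\int_{s-h}^s(-\nu'(t))\,dt\le\nu(s-h)\le a_1\nu(s).
\]
Thus $|(\log\nu)'|\le b/r$ almost everywhere on $[r,\infty)$, and we integrate.
\end{proof}

\begin{lemma}\label{qlemma}
Let $k$ be given by \eqref{kdef}, and put $q(z)=k(|z|\vee2r)$. Then
\begin{equation}\label{qeq}
|q(z+h)-q(z)|\le\big(e^{b|h|/r}-1\big)\,q(z),\qquad z,h\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $A\subset\R^d$ be a Borel set at a positive distance from $B_r$. Applying \eqref{IW} to $\Pi^{-1}A$ and using \eqref{proj}, we get
\[
\int_Ak(z)\,dz=P(Y_T\in\Pi^{-1}A)=E\int_0^T\!\!\int_A\nu(z-X_t)\,dz\,dt .
\]
Hence, for almost every $z$ with $|z|>r$,
\begin{equation}\label{ktail}
k(z)=E\int_0^T\nu(z-X_t)\,dt .
\end{equation}
Since $|X_t|<r$ for $t<T$ and $ET<\infty$, the right side is continuous on $\{|z|>r\}$. The profile of $k$ is right-continuous, so \eqref{ktail} holds for all $|z|>r$.

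If $|z|,|w|\ge2r$ and $t<T$, then $|z-X_t|$ and $|w-X_t|$ are at least $r$ and differ by at most $|z-w|$. So Lemma \ref{nulemma} and \eqref{ktail} give $k(z)\le e^{b|z-w|/r}k(w)$. Take $z$ and $w$ on a common ray, and note that $z\mapsto|z|\vee2r$ is $1$-Lipschitz. It follows that $q(z)\le e^{b|z-w|/r}q(w)$ for all $z,w\in\R^d$, which implies \eqref{qeq}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in D$, and put $r=(\delta_D(x_0)\wedge1)/5$ and $U=B(x_0,r/2)$. By (H2),
\begin{equation}\label{bound}
f\le a_2f(x_0)\quad\text{on }B(x_0,5r/2).
\end{equation}
This ball contains $\overline{B(x,2r)}$ for every $x\in U$. By Theorem \ref{mean}, $f=u+v$ on $U$, where
\[
u(x)=E\big[M_Rf(x);\,R\le2r\big],\qquad v(x)=E\big[M_Rf(x);\,R>2r\big].
\]

\emph{Large balls.} By Tonelli's theorem and \eqref{kdef},
\[
v(x)=\int_{\R^d}f(z)\,q(z-x)\,dz\le f(x)<\infty,\qquad x\in U .
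\]
By \eqref{qeq}, the bounded function $q$ is Lipschitz. It is therefore differentiable almost everywhere, and $|\nabla q|\le(b/r)\,q$. Also by \eqref{qeq}, for $0<|h|\le r$ the quotients $|q(z-x-h)-q(z-x)|/|h|$ are at most $(e^b/r)\,q(z-x)$. By dominated convergence, $v$ is differentiable at every $x\in U$, with $\nabla v(x)=-\int f(z)\nabla q(z-x)\,dz$. Hence
\begin{equation}\label{far}
|\nabla v(x)|\le\frac br\,v(x)\le\frac{4a_1}r\,f(x).
\end{equation}

\emph{Small balls.} By \eqref{bound}, the functions $M_\rho f$, $r\le\rho\le2r$, are continuous and uniformly bounded on $U$. So $u$ is continuous on $U$, and therefore so is $f=u+v$. As $x_0$ was arbitrary, $f$ is continuous in $D$.

The ball average of a continuous function is of class $C^1$. With $S$ denoting surface measure (counting measure if $d=1$), we have
\[
\nabla M_\rho f(x)=\frac1{|B_\rho|}\int_{\partial B_\rho}f(x+z)\,\frac z\rho\,S(dz),\qquad x\in U,\ r\le\rho\le2r .
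\]
For smooth $f$ this is the divergence theorem, and the general case follows by locally uniform approximation. Since $S(\partial B_\rho)/|B_\rho|=d/\rho\le d/r$, \eqref{bound} gives $|\nabla M_\rho f|\le d\,a_2f(x_0)/r$ on $U$. We may thus differentiate $u$ under the expectation, and
\begin{equation}\label{near}
|\nabla u(x)|\le\frac{d\,a_2}r\,f(x_0),\qquad x\in U .
\end{equation}

So $f$ is differentiable at $x_0$. Adding \eqref{far} and \eqref{near} at $x=x_0$ gives \eqref{maineq}.
\end{proof}

\begin{remark}\label{weaker}
Apart from the monotonicity of $\nu$, condition (H1) was used only through the continuity of $\nu$ and Lemma \ref{nulemma}. It may therefore be replaced by the weaker assumption that $\nu$ is positive, nonincreasing and absolutely continuous, with $|\nu'(s)|\le b\,\nu(s)/(s\wedge1)$ almost everywhere. The constant in \eqref{maineq} is then $5(b+d\,a_2)$.
\end{remark}

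\section{Examples}

Processes satisfying (A), among them the relativistic and geometric stable processes, are listed in \cite[Section 7]{KR}. The examples below illustrate Theorem \ref{mean} and Remark \ref{weaker}.

\begin{example}
If $X$ is isotropic $\alpha$-stable, $0<\alpha<2$, then so is $Y$. The law of $R$ is given by M.~Riesz's Poisson kernel for the ball (see \cite{BKN}), and \eqref{meaneq} becomes
\[
f(x)=\frac{2\sin(\pi\alpha/2)}{\pi}\int_r^\infty\frac{r^\alpha}{\rho\,(\rho^2-r^2)^{\alpha/2}}\,M_\rho f(x)\,d\rho .
\]
\end{example}

\begin{example}
Let $0<\alpha<2$, $N>2(d+\alpha+2)$, and
\[
\nu(s)=\int_s^\infty t^{-d-\alpha-1}\big(2+\sin(N\log t)\big)\,dt .
\]
The function $-\nu'(s)/s$ is increasing near $s=1$, so (H1) fails. However, $|\nu'(s)|\le3(d+\alpha)\nu(s)/s$. Moreover $\nu(s)$ is comparable to $s^{-d-\alpha}$, so (H2) holds by \cite[Theorem 1.9 and Remark 1.10]{GK}. By Remark \ref{weaker}, the gradient estimate holds for this process.
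\end{example}

\end{document}
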